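\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@subsection
\makeatother

\newcommand{\kk}{\mathbf k}
\newcommand{\e}{\boldsymbol e}
\newcommand{\J}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Ad}{Ad}

\title[Conormal Varieties and the Chevalley Involution]
{Cominuscule Conormal Varieties and\\ the Chevalley Involution}
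\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G/P$ be a cominuscule Grassmannian, and $\phi$ the embedding of $T^*G/P$
in a partial flag variety of the loop group $LG$. Lakshmibai and Singh proved
that $\phi$ maps the conormal variety of a Schubert variety $X(w)$ onto a dense
subset of an affine Schubert variety exactly when $X(w_0w)$ is smooth. We give a
short proof, uniform in the type and the characteristic. Both conditions are
shown to say that one translate of $X(w_0w)$ is stable under the unipotent
radical of $P$. The proof uses neither the combinatorics of the affine Weyl
group nor the classification of smooth Schubert varieties.
\end{abstract}

\maketitle

\section{Introduction}

The link between conormal varieties and loop groups goes back to the study of
matrices of bounded rank. By work of Lakshmibai and Seshadri \cite{LSe}, such
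matrices form an open piece of a Schubert variety in a Grassmannian. Strickland
\cite{St} described the corresponding conormal variety by pairs of matrices
whose two products vanish, and Lusztig \cite{Lu} placed varieties of this kind
inside affine Schubert varieties. This led Lakshmibai \cite{La} to compactify
the cotangent bundle of the Grassmannian by an affine Schubert variety.
Lakshmibai, Ravikumar, and Slofstra \cite{LRS} did the same for all complex
cominuscule Grassmannians, and Lakshmibai and Singh \cite{LS} carried the
construction over to positive characteristic.

Throughout, $\kk$ is an algebraically closed field, $G$ is an almost simple and
simply connected group over $\kk$, and $P$ is the maximal parabolic subgroup
attached to a cominuscule root. The compactification comes from a map
\[
 \phi:T^*G/P\longrightarrow LG/\cP,
\]
recalled in \S\ref{phi}, where $LG=G(\kk[t,t^{-1}])$ and $\cP$ is the preimage
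of $P$ in $G(\kk[t])$ under $t\mapsto0$. Write $w_0$ and $w_\J$ for the longest
elements of the Weyl groups of $G$ and $P$, and $N^*X(w)$ for the conormal
variety of a Schubert variety $X(w)\subset G/P$. Our purpose is to give a
simpler proof of the main result of Lakshmibai and Singh
\cite[Theorem 1.1]{LS}.

\begin{theorem}[Lakshmibai--Singh]\label{intro}
For every Schubert variety $X(w)\subset G/P$, the following are equivalent:
\begin{enumerate}
\item $\overline{\phi(N^*X(w))}$ is a Schubert variety in $LG/\cP$.
\item $X(w_0ww_\J)\subset G/P$ is smooth.
\end{enumerate}
\end{theorem}

The proof in \cite{LS} constructs an involution $\iota$ of the extended Dynkin
diagram, and uses root computations to identify the closure of a conormal fibre
with a translated copy of $X(w_0ww_\J)$. It then expresses the smallest Schubert
variety containing $\phi(N^*X(w))$ by a Demazure product, and compares
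dimensions. A chain of equivalences connects the resulting length condition to
smoothness. This last step rests on the theorem of Billey and Mitchell
\cite{BM} that smooth Schubert varieties in affine Grassmannians are
homogeneous. For homogeneity in $G/P$, see also Brion and Polo \cite{BP}, and
Hong and Mok \cite{HM}.

We keep two ideas from \cite{LS}: the identification of the fibre, which here
can be read off from a definition, and the comparison of dimensions. Let $U$ be
the unipotent radical of $P$. We show directly that each of (1) and (2) is
equivalent to
\begin{enumerate}
\item[(3)] \emph{the translate $(w_0w)^{-1}X(w_0ww_\J)$ is $U$-stable.}
\end{enumerate}
For (1), we twist the Chevalley involution of $G$ to an involution $\rho$ of
$LG$, which turns the action of the first congruence subgroup into the action of
$U$. For (2), we move a tangent space from the open cell to the base point, where
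a Schubert variety is a cone. Only the basic structure of $G$ and the Bruhat
decompositions are assumed. In particular, no result of \cite{LS} or \cite{BM}
is used, and the homogeneity of smooth Schubert varieties in $G/P$ comes out as
a by-product (Remark~\ref{homog}).

Both steps have antecedents. The involution $\rho$ is a group-level relative of
$\iota$ (Remark~\ref{iota}), and the use of minuscule coweights to produce such
symmetries goes back to Iwahori and Matsumoto \cite{IM}. Testing smoothness by
limits of tangent spaces is an idea of Peterson, developed by Carrell and
Kuttler \cite{CK}. The Borel-stability of the tangent space, which makes our
limit easy to take, underlies the computation of the Nash blow-up by Richmond,
Slofstra, and Woo \cite[Theorem 2.1]{RSW}; a dual form appears in Singh
\cite[\S2]{Si}.

Section 2 fixes notation and lists the standard facts that we need. Section 3
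introduces $\phi$ and $\rho$. Section 4 contains the smoothness criterion
(Proposition~\ref{smooth}), the proof of Theorem~\ref{intro}, and the
identification of the affine Schubert variety that occurs
(Corollary~\ref{which}).

\section{Root Subgroups and Loop Groups}

This section contains only standard material. We refer to \cite[II.1, II.13]{Ja}
for the group $G$, and to \cite{Fa,Ku} for its loop group.

\subsection{The Group $G$}\label{group}
Choose a maximal torus $T$ and a Borel subgroup $B\supset T$. Let $N$ be the
normalizer of $T$, and $W_0=N/T$ the Weyl group. We use the same letter for an
element of $W_0$ and a lift of it to $N$. For every $y\in W_0$, we have
$1\in\overline{ByB}$. A root $\alpha$ has a root subgroup $U_\alpha$ and a root
space $\fg^\alpha$. Multiplication
\[
 \prod_{\alpha<0}U_\alpha\times T\times\prod_{\alpha>0}U_\alpha\longrightarrow G
\]
is an open immersion, whose image is the \emph{big cell}.

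\subsection{The Chevalley Involution}
The group $G$ has an involutive anti-automorphism which fixes $T$ pointwise and
exchanges $U_\alpha$ with $U_{-\alpha}$ for all $\alpha$ \cite[II.1.16]{Ja}.
Composing it with inversion gives an automorphism $\theta$ with
\[
 \theta^2=1,\qquad \theta(U_\alpha)=U_{-\alpha},\qquad
 \theta(s)=s^{-1}\quad(s\in T).
\]
For $\alpha>0$, choose an isomorphism $x_\alpha:\mathbb G_a\to U_\alpha$, and
put $x_{-\alpha}=\theta\circ x_\alpha$. Then $\theta\circ x_\alpha=x_{-\alpha}$
for every root $\alpha$. Let $e_\alpha=dx_\alpha(1)\in\fg^\alpha$.

\subsection{The Loop Group}
We view the elements of $LG=G(\kk[t,t^{-1}])$ as morphisms
$\mathbb A^1\setminus\{0\}\to G$. Those which are regular at $0$ form the
subgroup $L^+G$, and the constant ones form $G$. The \emph{first congruence
subgroup}
\[
 K=\{h\in L^+G\mid h(0)=1\}
\]
is normal in $L^+G$. The standard Borel subgroup of $LG$ is $\cB=BK$, and a
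parabolic subgroup $P\supset B$ of $G$ gives the parabolic subgroup $\cP=PK$ of
$LG$. Let $\e$ be the base point of $LG/\cP$. We identify $G/P$ with
$G\e=L^+G/\cP$. Since $K$ fixes $\e$ and is normalized by $G$, it fixes $G/P$
pointwise.

\subsection{Schubert Varieties}\label{schubert}
Let $W=N(\kk[t,t^{-1}])/T$ be the affine Weyl group. The $\cB$-orbits in the
ind-variety $LG/\cP$ are the cells $\cB y\e$ with $y\in W$. Their closures
$X(y)$ are the \emph{Schubert varieties}. For $y\in W_0$, this gives the usual
Schubert variety $X(y)=\overline{By\e}\subset G/P$, which contains $\e$.

The ind-variety $LG/\cP$ is filtered by closed subsets that are finite unions of
cells. So if $Z$ is the closure of the image of an irreducible variety under a
morphism to $LG/\cP$, then \emph{$Z$ is a Schubert variety if and only if it is
$\cB$-stable}. Indeed, a $\cB$-stable $Z$ is a finite union of cells, and one of
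them must be dense.

\section{The Cominuscule Grassmannian}

From now on, $\alpha_d$ is a cominuscule simple root, and $P\supset B$ is the
parabolic subgroup given by the set $\J$ of the other simple roots. We first set
up coordinates on $G/P$ and recall the map $\phi$. We then define the involution
$\rho$, and prove in Proposition~\ref{orbits} the two properties of it that the
main theorem requires.

\subsection{The Grading}\label{grading}
Let $\deg\alpha$ be the coefficient of $\alpha_d$ in a root $\alpha$. To say
that $\alpha_d$ is \emph{cominuscule} is to say that $\deg\alpha\in\{-1,0,1\}$
for all $\alpha$. Let $\Psi$ be the set of roots of degree $1$, and put
\[
 U=\prod_{\alpha\in\Psi}U_\alpha,\qquad U^-=\prod_{\alpha\in\Psi}U_{-\alpha}.
\]
These groups are abelian, as no root has degree $\pm2$. We have $P=MU$ and
$B=B_MU$, where $M\supset T$ is the Levi subgroup whose roots are those of
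degree $0$, and $B_M=B\cap M$. Write $\fg,\fb,\fp,\fu$ for the Lie algebras of
$G,B,P,U$. For $u\in U$, the operator $\Ad(u)-1$ raises degrees, so it maps
$\fg$ into $\fp$. Thus \emph{$U$ acts trivially on $T_{\e}(G/P)=\fg/\fp$}.

The fundamental coweight $\varpi_d^\vee$ is a cocharacter of the adjoint group.
Conjugation by it defines an action $z\mapsto c_z$ of $\mathbb G_m$ on $G$. Each
$c_z$ is conjugation by some element of $T$, fixes $M$ pointwise, and satisfies
\[
 c_z(x_\alpha(a))=x_\alpha(z^{\deg\alpha}a),\qquad \theta c_z\theta=c_z^{-1}.
\]

\subsection{Translated Schubert Varieties}\label{cells}
The map $(a_\alpha)\mapsto\prod_{\alpha\in\Psi}x_{-\alpha}(a_\alpha)\,\e$
identifies the vector space $\kk^\Psi$ with the open subset $U^-\e$ of $G/P$. By
\S\ref{grading}, multiplication by any non-zero scalar in this chart is the
action of an element of $T$. For $y\in W_0$, set
\[
 I(y)=\{\alpha\in\Psi\mid y(\alpha)<0\},\qquad
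 U^-_y=\prod_{\alpha\in I(y)}U_{-\alpha},\qquad V(y)=y^{-1}X(y).
\]
The root subgroups of $y^{-1}By$ that do not lie in $P$ are the factors of
$U_y^-$. Hence
\[
 yU_y^-\subset By,\qquad By\e=yU_y^-\e,\qquad V(y)=\overline{U_y^-\e}.
\]
So $V(y)$ meets the chart in the linear subspace $U_y^-\e$. In particular, it
has dimension $\#I(y)$ and is smooth at $\e$. Note also that
$I(w_0y)=\Psi\setminus I(y)$.

Let $W_\J$ be the Weyl group of $M$. The variety $X(y)$ depends only on the
coset $yW_\J$. The set $W_0^\J$ of minimal coset representatives consists of
those $y$ that keep the positive roots of $M$ positive, that is, those with
$B_M\subset y^{-1}By$.

\subsection{The Map $\phi$}\label{phi}
As in \cite{LS}, we use an invariant form on $\fg$ to identify $(\fg/\fp)^*$
with $\fu$, so that $T^*G/P=G\times^P\fu$ (see Remark~\ref{char}). Define an
isomorphism $\eta:\fu\to U$ by
$\eta(\sum a_\alpha e_\alpha)=\prod x_\alpha(a_\alpha)$. The map of
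\cite{La,LRS,LS} is
\[
 \phi:G\times^P\fu\longrightarrow LG/\cP,\qquad
 \phi(g,\xi)=g\,\eta(t^{-1}\xi)\,\e.
\]
It is well defined because $\eta$ is $P$-equivariant. To see this, note that $U$
acts trivially on $U$ and on $\fu$. For $m\in M$, the polynomial map
$\xi\mapsto\eta^{-1}(m\eta(\xi)m^{-1})$ commutes with scalars, since
$c_z(m)=m$. It is therefore linear, and equal to its differential $\Ad(m)$.

\begin{defn}[The Involution $\rho$]
Let $\rho$ be the automorphism of $LG$ given by
\[
 \rho(h)(z)=\theta\bigl(c_z(h(z))\bigr)\qquad(h\in LG,\ z\neq0).
\]
\end{defn}

Since $\theta c_z\theta=c_z^{-1}$, we have $\rho^2=1$. On root subgroups,
\begin{equation}\label{rho}
 \rho(x_\alpha(f))=x_{-\alpha}(t^{\deg\alpha}f).
\end{equation}

\begin{lemma}\label{key}
We have $U\subset\rho(K)\subset UK$ and $\rho(\cP)=\cP$.
\end{lemma}

\begin{proof}
By \eqref{rho}, $\rho(U)\subset K$, which gives the first inclusion.

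Let $h\in K$. Since $h(0)=1$, a neighbourhood of $0$ is mapped by $h$ into the
big cell. There we can write
\[
 h=\prod_{\alpha<0}x_\alpha(f_\alpha)\cdot s\cdot\prod_{\alpha>0}x_\alpha(f_\alpha),
\]
where the $f_\alpha$ are regular functions vanishing at $0$, and $s$ is a
regular map to $T$ with $s(0)=1$. On the punctured neighbourhood,
\[
 \rho(h)=\prod_{\alpha<0}x_{-\alpha}(t^{\deg\alpha}f_\alpha)\cdot s^{-1}\cdot
 \prod_{\alpha>0}x_{-\alpha}(t^{\deg\alpha}f_\alpha).
\]
As $\deg\alpha\geq-1$, every factor is regular at $0$. The value at $0$ lies in
$U$ for the factors with $\deg\alpha=-1$, and is $1$ for all the others. Hence
$\rho(h)\in UK$.

Finally, $\cP=MUK$ and $\rho(M)=M$. So $\rho(\cP)\subset\cP$, and equality holds
because $\rho^2=1$.
\end{proof}

Consequently, $\rho$ acts on $LG/\cP$ by $\rho(h\e)=\rho(h)\e$. Its restriction
to $G/P$ is a morphism, being induced by the morphism $\rho:G\to LG$.

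\begin{prop}\label{orbits}
The action of $\rho$ on $LG/\cP$ has the following properties.
\begin{enumerate}
\item For $w\in W_0$ and any subset $S\subset G/P$, we have
$\cB w\,\rho(S)=Bw\,\rho(US)$.
\item The morphism $U^-\times G/P\to LG/\cP$, $(u,p)\mapsto u\,\rho(p)$, is
injective.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $K$ fixes $G/P$ pointwise, Lemma~\ref{key} gives $\rho(K)S=US$.
Applying $\rho$, we get $K\rho(S)=\rho(US)$. Now use $\cB w=BKw=BwK$.

(2) It suffices to show that $u\,\rho(p)=\rho(p')$, with $u\in U^-$ and
$p,p'\in G/P$, forces $u=1$. Applying $\rho$ gives $\rho(u)p=p'$. Both points
lie in $L^+G/\cP$, so $\rho(u)\in L^+G$. But if
$u=\prod_{\alpha\in\Psi}x_{-\alpha}(a_\alpha)$, then
$\rho(u)=\prod_{\alpha\in\Psi}x_\alpha(t^{-1}a_\alpha)$, which is regular at $0$
only if every $a_\alpha$ is zero.
\end{proof}

\section{Conormal Varieties and Smoothness}

We first express the image of the conormal variety in terms of $\rho$. We then
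prove a smoothness criterion that takes place entirely in $G/P$, and combine the
two in Theorem~\ref{main}. Fix $w\in W_0^\J$, and put
\[
 V=V(w_0w),\qquad Z=\overline{\phi(N^*X(w))}.
\]

\subsection{The Conormal Variety}
The conormal bundle of the smooth locus of $X(w)$ is irreducible, so its closure
$N^*X(w)$ is also the closure of the conormal bundle $N^\circ$ of the cell
$Bw\e$. By \S\ref{cells}, the tangent space of $w^{-1}Bw\e$ at $\e$ is
$\bigoplus_{\alpha\in I(w)}\fg^{-\alpha}$. Its annihilator in $\fu$ is
\[
 \fu_w=\bigoplus_{\alpha\in I(w_0w)}\fg^\alpha=\fu\cap\Ad(w^{-1})\fb.
\]
Therefore
\begin{equation}\label{bundle}
 N^\circ=\{(bw,\xi)\in G\times^P\fu\mid b\in B,\ \xi\in\fu_w\}.
\end{equation}
This is a vector bundle of rank $\#I(w_0w)=\dim V$ over a cell of dimension
$\dim U_w^-$. By \eqref{rho}, we have $\eta(t^{-1}\fu_w)=\rho(U^-_{w_0w})$, and
so $\phi(N^\circ)=Bw\,\rho(U^-_{w_0w}\e)$. Taking closures, we obtain
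\begin{equation}\label{Z}
 Z=\overline{Bw\,\rho(V)},\qquad \dim Z\leq\dim U_w^-+\dim V.
\end{equation}

\begin{remark}\label{char}
The invariant form on a Chevalley lattice, normalized so that long roots have
squared length $2$, pairs $\fu$ perfectly with $\fg/\fp$ except in types $B$ and
$C$ in characteristic $2$. In those cases we read $T^*G/P$ as the domain
$G\times^P\fu$ of $\phi$, and $N^*X(w)$ as the closure of \eqref{bundle}; these
are the descriptions with which \cite{LS} works. The set \eqref{bundle} is still
a vector bundle with fibre $\fu_w$, because $\fu_w$ is stable under
$P\cap w^{-1}Bw$. Thus \eqref{Z} and everything below hold in all
characteristics.
\end{remark}

\begin{prop}\label{smooth}
For $y\in W_0$, the variety $X(y)$ is smooth if and only if $V(y)$ is
$U$-stable. Moreover, if $X(y)$ is smooth and $y\in W_0^\J$, then $V(y)=X(y)$.
\end{prop}

\begin{proof}
Changing $y$ within $yW_\J$ translates $V(y)$ by an element of $M$, and $M$
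normalizes $U$. So we may assume that $y\in W_0^\J$. Then
$B_M\subset y^{-1}By$, and hence $V(y)$ is $B_M$-stable.

Suppose that $V(y)$ is $U$-stable. Then it is stable under $B=B_MU$, and so is
its singular locus. Every non-empty closed $B$-stable subset of $G/P$ contains
$\e$, which is a smooth point of $V(y)$. So $V(y)$ is smooth, and with it
$X(y)$.

Conversely, suppose that $X=X(y)$ is smooth, and let
$E=T_{\e}V(y)\subset\fg/\fp$. This subspace is $B$-stable, because it is
$B_M$-stable and $U$ acts trivially on $\fg/\fp$. For $g=byb'\in ByB$, we
therefore have
\[
 gE=byE=T_{by\e}X.
\]
The tangent bundle of $X$ is closed in that of $G/P$, so the set of $g\in G$
that carry $E$ into it is closed. This set contains $ByB$, hence also $1$. Thus
$E\subset T_{\e}X$. As $X$ is smooth, both spaces have dimension $\dim X$, and
so $T_{\e}X=E$.

Now identify the chart $U^-\e\cong\kk^\Psi$ with its tangent space at the origin
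$\e$. Then $E$ becomes the linear subspace $U_y^-\e\subset V(y)$. The set
$X\cap U^-\e$ is $T$-stable, so it is a cone (\S\ref{cells}). Each line through
the origin in this cone lies in $T_{\e}X=E$. Hence $X\cap U^-\e\subset V(y)$,
and taking closures gives $X\subset V(y)$. These are irreducible varieties of
the same dimension. So $V(y)=X$, which is $U$-stable.
\end{proof}

\begin{remark}\label{homog}
Let $X(y)$ be smooth, with $y\in W_0^\J$. By Proposition~\ref{smooth}, its
stabilizer $Q\subset G$ contains $y$ as well as $B$. The closed orbit
$Q\e\subset X(y)$ then contains $By\e$, and so $X(y)=Q\e$. This recovers the
homogeneity of smooth Schubert varieties in $G/P$ (cf.\ \cite{BP,BM,HM}).
\end{remark}

We can now prove Theorem~\ref{intro}, with the third condition added.

\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}
\item $Z$ is a Schubert variety in $LG/\cP$.
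\item $X(w_0ww_\J)$ is smooth.
\item $V$ is $U$-stable.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $X(w_0ww_\J)=X(w_0w)$, the equivalence of (2) and (3) is
Proposition~\ref{smooth} for $y=w_0w$.

Suppose that (3) holds. By Proposition~\ref{orbits}(1), the set $Bw\,\rho(V)$
equals $\cB w\,\rho(V)$. Its closure $Z$ is therefore $\cB$-stable, and (1)
follows from \S\ref{schubert}.

Suppose that (1) holds. Then $Z$ contains $\cB w\,\rho(V)=Bw\,\rho(UV)$. Since
$Z$ is closed and $wU_w^-\subset Bw$, it contains
$wU_w^-\,\rho(\overline{UV})$. Proposition~\ref{orbits}(2) and \eqref{Z} now give
\[
 \dim U_w^-+\dim\overline{UV}\leq\dim Z\leq\dim U_w^-+\dim V.
\]
As $\overline{UV}$ is irreducible and contains the closed subvariety $V$, the
two are equal. This proves (3).
\end{proof}

The same description tells us which Schubert variety occurs. Note that $\rho$
preserves $N(\kk[t,t^{-1}])$ and $T$, and so acts on $W$.

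\begin{cor}\label{which}
If $X(w_0ww_\J)$ is smooth, then $Z=X(wv)$, where $v=\rho(w_\J w_0w)$.
\end{cor}

\begin{proof}
The element $y=w_0ww_\J$ keeps the positive roots of $M$ positive, so it lies in
$W_0^\J$. By Proposition~\ref{smooth}, $V=w_\J V(y)=w_\J X(y)$. Hence the point
$p=w_\J w_0w\e$ has a dense orbit in $V$ under the group
$H=w_\J Bw_\J^{-1}=\theta(B_M)U$. We have $\rho(p)=v\e$ and
\[
 \rho(H)=B_M\,\rho(U)\subset B_MK\subset w^{-1}\cB w.
\]
So the dense subset $Bw\,\rho(Hp)$ of $Z$ lies in the single orbit $\cB wv\e$.
Since $Z$ is $\cB$-stable, it is the closure of this orbit.
\end{proof}

\begin{remark}\label{iota}
Let $\delta$ be the basic imaginary root. By \eqref{rho}, $\rho$ acts on the real
affine roots by $\alpha+n\delta\mapsto-\alpha+(n+\deg\alpha)\delta$. Evaluating
on the simple roots shows that this map is $\iota w_\J$, where $\iota$ is the
diagram involution of \cite[\S3]{LS}. So $v$ is the conjugate of $w_0ww_\J$ by
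$\iota$, in agreement with \cite[\S4]{LS}.
\end{remark}

\end{document}
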